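\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=3cm,bottom=3cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\DeclareMathOperator{\ubdim}{\overline{\dim}_B}
\DeclareMathOperator{\hdim}{\dim_H}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
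\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Non-homogeneous slicing outside a\\ zero-dimensional set of slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for any two self-similar measures $\mu,\nu$ on the line, the convolution of $\mu$ with the dilate of $\nu$ by $r$ has the expected $L^q$ dimension for every $q>1$ and every $r$ outside a set of Hausdorff dimension zero. There is no separation assumption and no assumption on the contraction ratios. It follows that, for any two self-similar sets with the open set condition, or merely asymptotically weak separation, Furstenberg's slicing bound holds for every line whose slope avoids a set of dimension zero. Under the Diophantine condition of Shmerkin and Usuki there are no exceptional slopes, which removes the separation hypothesis from their convolution theorem.
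\end{abstract}

\section{Introduction and main results}

\subsection{Slicing without arithmetic assumptions}

Furstenberg \cite{Fur70} conjectured that a product $A\times A'$ of closed sets, invariant under multiplication by multiplicatively independent integers, meets every non-horizontal, non-vertical line in dimension at most $\max\{\hdim A+\hdim A'-1,0\}$. The proofs by Shmerkin \cite{Shm19}, Wu \cite{Wu19} and Austin \cite{Aus22} apply to homogeneous self-similar sets. Shmerkin and Usuki \cite[Theorem 1.1]{SU26} recently treated non-homogeneous iterated function systems
\[
\Phi=\{f_i(x)=\lambda_ix+a_i\}_{i\in\mathcal I},\qquad
\Psi=\{f'_j(x)=\lambda'_jx+a'_j\}_{j\in\mathcal J}.
\]
They obtained the slicing bound, and a formula for the $L^q$ dimensions of convolutions, under two hypotheses. One is the open set condition. The other is that, for some $K\in\N$, $c_0>0$ and infinitely many $N$,
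\begin{equation}\label{eq:dioph}
\Bigl|\sum_{i}n_i\log|\lambda_i|-\sum_{j}m_j\log|\lambda'_j|\Bigr|\ge c_0N^{-K}
\end{equation}
whenever the integers $n_i,m_j\in[0,N]$ are not all zero.

We show that their convolution formula does not need the first hypothesis, and that dropping the second as well costs only a zero-dimensional set of slopes. Write $S_r(x)=rx$ and $\pi_r(x,y)=x+ry$; we refer to $r$ as the slope. The $L^q$ dimension $D_q$ is recalled in \S\ref{S:notation}. The asymptotically weak separation condition, which follows from the open set condition and allows exact overlaps, is recalled in \S\ref{S:slices}.

\begin{thm}\label{thm:main}
Let $\Phi,\Psi$ be any finite systems as above, with $0<|\lambda_i|,|\lambda'_j|<1$ and attractors $A,A'$. There is a set $E\subset\R\setminus\{0\}$ with $\hdim E=0$, depending only on $\Phi$ and $\Psi$, such that the following holds for every non-zero $r\notin E$.
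\begin{enumerate}[label=\textup{(\alph*)}]
\item For all self-similar measures $\mu$ of $\Phi$ and $\nu$ of $\Psi$, and all $q\in(1,\infty)$,
\begin{equation}\label{eq:main}
D_q(\mu*S_r\nu)=\min\{D_q(\mu)+D_q(\nu),1\}.
\end{equation}
\item If $\Phi$ and $\Psi$ satisfy the asymptotically weak separation condition, then for all $u\in\R$,
\begin{equation}\label{eq:slices}
\ubdim\bigl((A\times A')\cap\pi_r^{-1}(u)\bigr)\le\max\{\hdim A+\hdim A'-1,0\}.
\end{equation}
\end{enumerate}
If the Diophantine condition \eqref{eq:dioph} holds, then one can take $E=\varnothing$.
\end{thm}

\begin{rem}
Under the open set condition, $(q-1)D_q(\mu)$ is the solution $\tau$ of $\sum_ip_i^q|\lambda_i|^{-\tau}=1$, where $p_i$ are the weights of $\mu$. The last assertion of Theorem \ref{thm:main} therefore contains \cite[Theorem 1.1]{SU26}. The weakest separation assumed in that paper is strong exponential separation \cite[Theorem 7.1]{SU26}, while (a) allows arbitrary overlaps.
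\end{rem}

\begin{rem}
For $q\le2$, the identity \eqref{eq:main} holds for Lebesgue almost every $r$ by the projection theorem of Hunt and Kaloshin \cite{HK97}. For general measures that theorem fails when $q>2$, and bounding every slice requires $q\to\infty$. For homogeneous systems with the open set condition, a zero-dimensional exceptional set can be obtained from \cite{Hoc14,Shm19}. Orponen \cite{Orp22,Orp24} and Wu \cite{Wu25} proved projection theorems with zero-dimensional or countable exceptional sets for regular sets and measures. These concern the size of the projection, and do not give the bound \eqref{eq:slices} for all of its fibers.
\end{rem}

\begin{rem}
In general $E$ cannot be taken countable, or even of packing dimension less than $1$. Let $\Phi=\Psi=\{x/10,(x+10)/11\}$, whose attractor has dimension $s<1/2$, and let $\mu=\nu$ be the natural measure. The slopes $r=-10^k11^l$, $k,l\in\Z$, are dense in $(-\infty,0)$. For each of them $\mu*S_r\mu$ dominates a multiple of an affine copy of $\mu*S_{-1}\mu$. Hence, for all large $n$, it gives mass greater than $2^{-sn}/n$ to some open interval of length $2^{-n}$. For fixed $n$ this is an open condition on $r$, so for a residual set of $r<0$ it holds for infinitely many $n$. For these $r$, \eqref{eq:main} fails for every $q>2$, because $qs/(q-1)<2s$.
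\end{rem}

\begin{rem}
It is suggested in \cite[Remark 1.4]{SU26} that, under the open set condition, \eqref{eq:slices} holds for all $r\ne0$ as soon as the linear forms in \eqref{eq:dioph} do not vanish. We do not prove this. For such systems, when \eqref{eq:dioph} fails, we obtain the bound only for slopes outside a set of dimension zero.
\end{rem}

\subsection{A single-scale estimate}

The bound on $E$ comes from the following statement about the Hausdorff content $\cH^\kappa_\infty$ of the slopes that are bad at a given scale.

\begin{thm}\label{thm:content}
Let $\mu,\nu$ be self-similar measures on $\R$, let $q>1$, $\kappa\in(0,1)$ and $\alpha<\min\{D_q(\mu)+D_q(\nu),1\}$, and let $I\subset\R\setminus\{0\}$ be compact. There is $\e>0$ such that, for all large $n$,
\[
\cH^\kappa_\infty\Bigl\{r\in I:\ \sum_{Q\in\D_n}(\mu*S_r\nu)(Q)^q\ge2^{-(q-1)\alpha n}\Bigr\}\le2^{-\e n}.
\]
\end{thm}

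\subsection{Overview of the proofs}

The method of \cite{SU26} bounds the worst $L^q$ norm over all slopes. Without an arithmetic assumption this worst case can be too large, as the example above shows. Moreover, magnifying $\mu\times\nu$ along suitable cylinders can bring any slope arbitrarily close to a bad one. We work instead with the worst exponent $t$ that occurs on a set of slopes of non-negligible content. This exponent says nothing about bounded ranges of scales, so the flattening arguments of \cite{Shm19,SU26} do not apply to it.

We compensate with a second extremal parameter. The $L^q$ norm of a projection counts pairs of points whose difference lies in a thin tube. We ask for the smallest dimension $g$ of an \emph{approximate subgroup} of the tube that accounts for the worst norm.

In Section \ref{sec:core} we compare two nearby worst slopes. This shows that the relevant part of $\mu\times\nu$, once smoothed by the small subgroup, is nearly invariant under a planar approximate group of dimension $g+h$. Minimality of $g$ forces $h\ge g$. In Section \ref{sec:regular} we bound the concentration of a product of self-similar measures on cosets of any approximate group. Writing $\tau_\mu=(q-1)D_q(\mu)$, the two facts give
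\[
t\ge(q-1)h+(\tau_\mu+\tau_\nu)(1-h),
\]
and Theorem \ref{thm:content} follows in Section \ref{sec:content}. The Diophantine case, in Section \ref{sec:dioph}, is a simpler application of the same comparison.

Several ingredients come from earlier work. The asymmetric Balog--Szemer\'edi--Gowers theorem and the multiscale structure of sets with small sumset, which goes back to Bourgain, were brought to this subject in \cite{Shm19}. Grouping cylinders by contraction ratio to obtain convolutions appears in \cite{GSSY16}. Nearby directions are compared, in other ways, in \cite{Orp22,Orp24,Wu25}. The worst case exponent and the choice of an orbit in Section \ref{sec:dioph} follow \cite[\S4]{SU26}.

\section{Approximate groups and \texorpdfstring{$L^q$}{Lq} norms}

\subsection{Notation}\label{S:notation}

Logarithms are binary, $|Y|$ is Lebesgue measure and $\#Y$ is cardinality. We write $B(s)=(-s,s)^d$, where $d\in\{1,2\}$ is clear from context, and $kY$ for the $k$-fold sumset of $Y$. The symbols $\lesssim$ and $\sim$ hide constant factors.

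Fix $q>1$. Let $\D_n$ be the dyadic cubes of side $2^{-n}$, and for a measure $\rho$ set
\[
\|\rho^{(n)}\|_q^q=\sum_{Q\in\D_n}\rho(Q)^q,\qquad
\tau_\rho=(q-1)D_q(\rho)=\lim_{n\to\infty}-\frac1n\log\|\rho^{(n)}\|_q^q .
\]
The limit exists for every self-similar measure \cite{PS00}. Its existence for $\mu*S_r\nu$ is part of the claim \eqref{eq:main}.

Most objects below depend on an integer $n$ that tends to infinity along some sequence. We are given a \emph{loss} $M=M(n)$ with $n\le M\le2^{o(n)}$, and write $a\la b$ if $a\le M^{O(1)}b$. For sets, $Y\prec Z$ means that $Y$ is covered by $M^{O(1)}$ translates of $Z$. The two-sided versions are $a\approx b$ and $Y\asymp Z$. The exponents $O(1)$ are uniform in $n$ and in the slopes considered. To \emph{enlarge} $M$ is to replace it by a larger function that is still $2^{o(n)}$.

\subsection{Approximate groups}

An \emph{approximate group} is a bounded, open, symmetric set $G\subset\R^d$ with $0\in G$ and $2G\prec G$. The next lemma is standard.

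\begin{lem}\label{lem:groups}
Let $G,H$ be approximate groups.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Y\prec G$ and $Y\prec H$, then $Y\prec2G\cap2H$. The sets $G+H$, $2G\cap2H$, $G\times H$ and the images of $G$ under linear surjections are approximate groups.
\item $|G+H|\,|2G\cap2H|\approx|G|\,|H|$.
\item If $|G\cap(x+H)|\ga|G|$ for some $x$, then $G\prec H$.
\end{enumerate}
\end{lem}
\begin{proof}
If $(x+G)\cap(y+H)$ contains a point $z$, then it lies in $z+(2G\cap2H)$. This gives the first claim of (i). Taking $Y=4G\cap4H$ shows that $2G\cap2H$ is an approximate group, and the other cases are immediate.

The function $1_G*1_H$ has integral $|G||H|$, vanishes outside $G+H$, and is at most $|2G\cap2H|$. Also $1_{3G}*1_{3H}\ge|2G\cap2H|$ on $G+H$. This proves (ii).

In (iii) we have $|2G\cap2H|\ga|G|$, so $|G+H|\la|H|$. A maximal disjoint family of sets $y+H$, $y\in G$, then shows that $G\prec2H$.
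\end{proof}

\subsection{\texorpdfstring{$L^q$}{Lq} norms modulo an approximate group}

For a finite measure $\rho$ and an approximate group $G$, define
\[
\cE(\rho,G)=\frac1{|G|}\int\rho(x+G)^q\,dx .
\]
This plays the role of the sum of the $q$-th powers of the masses of the cosets of $G$. It is at most $\rho(\R^d)^q$, and $\cE(\rho,B(2^{-n}))\sim\|\rho^{(n)}\|_q^q$. It is unchanged if one invertible linear map is applied to both $\rho$ and $G$. The function $\rho\mapsto\cE(\rho,G)^{1/q}$ is increasing and subadditive.

\begin{lem}\label{lem:energy}
Let $G,H$ be approximate groups.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every Borel set $Y\prec G$,
\[
\int\rho(y+Y)^{q-1}d\rho(y)\la\cE(\rho,G)\le\int\rho(y+2G)^{q-1}d\rho(y).
\]
Hence $\cE(\rho,G)\la\cE(\rho,H)$ if $G\prec H$, and $\cE(\rho,G)\la\cE(\Pi\rho,\Pi G)$ for every linear surjection $\Pi$.
\item For every finite non-empty set $X$, we have $\cE(\rho,G)\ga\rho(X+G)^q(\#X)^{1-q}$.
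\item If $\theta$ is concentrated on $H$, then $\cE(\rho*\theta,G)\la\cE(\rho,G+H)\,\cE(\theta,2G\cap2H)$.
\item If $\theta$ is a probability measure concentrated on a set $Y\prec G$, then $\cE(\rho,G)\la\cE(\rho*\theta,G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Fubini's theorem, $\cE(\rho,G)=\int|G|^{-1}\int_{y+G}\rho(x+G)^{q-1}dx\,d\rho(y)$, which gives the second inequality. For the first we may assume $Y=z+G$. Since $y+z+G\subset x+z+2G$ for $x\in y+G$, the integral is at most
\[
|G|^{-1}\int\rho(x+G)\,\rho(x+z+2G)^{q-1}dx .
\]
Now use H\"older's inequality and $2G\prec G$.

(ii) We have $\int_{X+2G}\rho(x+G)\,dx\ge|G|\rho(X+G)$ and $|X+2G|\la\#X\,|G|$. Apply H\"older's inequality.

(iii) In $(\rho*\theta)(x+G)=\int\theta(x-y+G)\,d\rho(y)$, only the points $y\in x+G+H$ contribute. H\"older's inequality gives
\[
(\rho*\theta)(x+G)^q\le\int\rho\bigl(y+2(G+H)\bigr)^{q-1}\theta(x-y+G)^q\,d\rho(y).
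\]
Integrating in $x$ and using (i), we get $\cE(\rho*\theta,G)\la\cE(\rho,G+H)\cE(\theta,G)$. For $y\in H$ we have $\theta(y+2G)=\theta(y+(2G\cap2H))$, so (i) also gives $\cE(\theta,G)\la\cE(\theta,2G\cap2H)$.

(iv) Use $\rho(x+G)\le(\rho*\theta)(x+G+Y)$ and $G+Y\prec G$.
\end{proof}

We also need the following form of \cite[Corollary 4.3]{SU26}.

\begin{lem}\label{lem:mixture}
Let $\rho$ be a finite convex combination of probability measures $\rho_i$ on $\R$, each supported on an interval of length $C2^{-a}$. Then, for $b\ge0$,
\[
\|\rho^{(a+b)}\|_q^q\lesssim_C\|\rho^{(a)}\|_q^q\,\max_i\|\rho_i^{(a+b)}\|_q^q .
\]
\end{lem}
\begin{proof}
The $\rho_i$ that charge a given $Q\in\D_a$ have total weight at most $\rho(Q^*)$, where $Q^*$ is the closed $C2^{-a}$-neighborhood of $Q$. By the triangle inequality in $\ell^q$, the intervals of $\D_{a+b}$ inside $Q$ contribute at most $\rho(Q^*)^q\max_i\|\rho_i^{(a+b)}\|_q^q$. Sum over $Q$.
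\end{proof}

\subsection{Cylinders and tubes}\label{S:tubes}

Until Section \ref{sec:final} we fix self-similar measures $\mu,\nu$ for $\Phi,\Psi$, with weights $(p_i)$, $(p'_j)$. After a common rescaling, $A,A'\subset(-1,1)$. Put
\[
\eta=\mu\times\nu,\qquad\phi_n(r)=\|(\pi_r\eta)^{(n)}\|_q^q,\qquad\tau_*=\min\{\tau_\mu+\tau_\nu,q-1\},
\]
and note that $\pi_r\eta=\mu*S_r\nu$.

For a word $\bi$, the symbols $f_\bi,\lambda_\bi,p_\bi$ denote the corresponding composition and products. We say that $\bi$ is \emph{stopped at} $s$ if $|\lambda_\bi|\le s$ and no proper prefix has this property. For an integer $a\ge0$, let $\cL_a$ be the set of matrices $D=\operatorname{diag}(\lambda_\bi,\lambda'_\bj)$ with $\bi,\bj$ stopped at $2^{-a}$. Thus $\cL_0=\{\mathrm{Id}\}$. Since $D$ depends only on how often each letter occurs, $\#\cL_a\le(a+2)^{O(1)}$. By self-similarity,
\begin{equation}\label{eq:decomp}
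\eta=\sum_{D\in\cL_a}\eta_D*D\eta,
\end{equation}
where $\eta_D$ puts mass $p_\bi p'_\bj$ at $(f_\bi(0),f'_\bj(0))$ for each pair $(\bi,\bj)$ that gives $D$. The push-forward $D\eta$ is concentrated on $B(2^{-a})$. By Lemma \ref{lem:energy}(iv),
\begin{equation}\label{eq:etaD}
\cE(\eta_D,G)\la\cE(\eta,G)\qquad\text{if }B(2^{-a})\prec G .
\end{equation}
We write $r^D=r\lambda'_\bj/\lambda_\bi$, so that $\pi_r\circ D=\lambda_\bi\pi_{r^D}$ and $|r^D|\sim|r|$.

\begin{dfn}\label{dfn:tube}
Let $|r|\approx1$ and $0\le a\le b\le n$. Define the tube
\[
T_r(a,b)=\{(x,y):|y|<2^{-a},\ |x+ry|<2^{-b}\}.
\]
An \emph{$(r,a,b)$-group} is an approximate group $\Gamma\subset\R^2$ with $B(2^{-b})\prec\Gamma\prec T_r(a,b)$. Its \emph{size} is $\|\Gamma\|_b=4^b|\Gamma|$, so that $1\la\|\Gamma\|_b\la2^{b-a}$.
\end{dfn}

If $\Gamma$ is an $(r,a,b)$-group and $D\in\cL_a$, then $D^{-1}\Gamma$ is an $(r^D,0,b-a)$-group of comparable size, and $\cE(D\eta,\Gamma)=\cE(\eta,D^{-1}\Gamma)$. By Lemma \ref{lem:energy}(i),
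\begin{equation}\label{eq:tube}
\cE(D\eta,\Gamma)\la\cE(D\eta,T_r(a,b))\approx\phi_{b-a}(r^D).
\end{equation}

An $(r,0,b)$-group $\Gamma$ has a coarse and a fine part at each scale $a\le b$:
\[
\Gamma^{\le a}=\Gamma+B(2^{-a}),\qquad\Gamma^{\ge a}=2\Gamma\cap2B(2^{-a}).
\]
These are an $(r,0,a)$-group and an $(r,a,b)$-group. From Lemmas \ref{lem:groups}(ii) and \ref{lem:energy}(iii), together with \eqref{eq:decomp} and \eqref{eq:etaD}, we get
\begin{equation}\label{eq:split}
\|\Gamma\|_b\approx\|\Gamma^{\le a}\|_a\,\|\Gamma^{\ge a}\|_b,\qquad
\cE(\eta,\Gamma)\la\cE(\eta,\Gamma^{\le a})\max_{D\in\cL_a}\cE(D\eta,\Gamma^{\ge a}).
\end{equation}

\section{Self-similar measures modulo approximate groups}\label{sec:regular}

For a short interval $G$, the quantity $\cE(\mu,G)$ is about $|G|^{\tau_\mu}$. In this section we show that no approximate group of the same measure does better.

\begin{dfn}
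Let $\tau\ge0$. A family of probability measures on $\R$ is \emph{$\tau$-regular} if there are $C>0$ and a sequence $\e_w\to0$ with the following property. For each integer $a\ge0$, every member of the family is a finite convex combination of probability measures $\rho'$ that are supported on intervals of length $C2^{-a}$ and satisfy
\[
\|\rho'^{(a+w)}\|_q^q\le2^{-(\tau-\e_w)w}\qquad\text{for all }w\in\N.
\]
\end{dfn}

By self-similarity, $\{\mu\}$ is $\tau_\mu$-regular and $\{\nu\}$ is $\tau_\nu$-regular. We use the one-dimensional case of Shmerkin's inverse theorem for sumsets.

\begin{thm}[{\cite[Theorem 1.5]{Shm23}}]\label{thm:sumset}
Given $\e>0$, for every large $w\in\N$ there is $\sigma>0$ such that the following holds for all large multiples $n$ of $w$. Let $F\subset2^{-n}\Z\cap[0,1)$ satisfy $\#(F+F)\le2^{\sigma n}\#F$. Then there are $F'\subset F$ with $\#F'\ge2^{-\e n}\#F$ and numbers $R_s$, $0\le s<n/w$, such that:
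\begin{enumerate}[label=\textup{(\roman*)}]
\item each interval of $\D_{sw}$ meeting $F'$ contains exactly $R_s$ intervals of $\D_{(s+1)w}$ meeting $F'$;
\item for each $s$, either $R_s\ge2^{(1-\e)w}$ or $R_s$ is at most an absolute constant.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:line}
Let $\rho$ range over a fixed $\tau$-regular family, and let $G\subset\R$ be an approximate group with $B(2^{-n})\prec G\prec B(1)$. Then
\[
\cE(\rho,G)\le2^{o(n)}|G|^\tau .
\]
\end{lem}
\begin{proof}
Fix a small $\e>0$, and then a large $w$. We may round $n$ up to a multiple of $w$. Replacing $G$ by $2G\cap2B(1/8)\asymp G$, we may assume $G\subset B(1/4)$. Let $F$ be the set of points of $2^{-n}\Z$ within $2^{-n}$ of $G+1/2$. Then
\[
F\prec G,\qquad\#F\approx2^n|G|,\qquad\#(F+F)\la\#F .
\]
Let $\theta$ be the uniform probability measure on the set $F'$ from Theorem \ref{thm:sumset}.

For each $s$, the measure $\rho*\theta$ is a convex combination of measures $\rho'*\theta'$, where $\rho'$ comes from regularity with $a=sw$, and $\theta'$ is the normalized restriction of $\theta$ to an interval of $\D_{sw}$. Convolving with a probability measure increases a discretized $L^q$ norm by at most a constant factor. So Lemma \ref{lem:mixture} gives
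\[
\frac{\|(\rho*\theta)^{((s+1)w)}\|_q^q}{\|(\rho*\theta)^{(sw)}\|_q^q}\lesssim\min\bigl\{R_s^{1-q},\,2^{-(\tau-\e_w)w}\bigr\},
\]
with a constant independent of $w$. Since $\prod_sR_s=\#F'$, the number $k$ of indices with bounded $R_s$ satisfies
\[
kw\ge n-\frac{\log\#F}{1-\e}\ge\log\frac1{|G|}-O(\e n).
\]
Use the second term of the minimum at these indices and the first at the others. If $w$ is large in terms of $\e$, this gives
\[
\|(\rho*\theta)^{(n)}\|_q^q\le2^{O(\e n)}(\#F)^{1-q}|G|^\tau .
\]
Finally, $G$ is covered by $\#F$ translates of $B(2^{-n})$. By Lemma \ref{lem:energy}(iv) and Minkowski's inequality,
\[
\cE(\rho,G)\la\cE(\rho*\theta,G)\la(\#F)^{q-1}\|(\rho*\theta)^{(n)}\|_q^q .
\]
As $\e$ is arbitrary, the lemma follows.
\end{proof}

Let $\Pi_1,\Pi_2$ be the coordinate projections of $\R^2$.

\begin{cor}\label{cor:plane}
Let $H\subset\R^2$ be an approximate group with $B(2^{-n})\prec H\prec B(1)$. Then
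\[
\cE(\eta,H)\le2^{o(n)}\,|H|^{\tau_\mu}\,|\Pi_2H|^{\tau_\nu-\tau_\mu}.
\]
The same holds with $\Pi_1$ in place of $\Pi_2$ and with $\mu,\nu$ interchanged.
\end{cor}
\begin{proof}
Let $W=(-1,1)\times(-2^{-n},2^{-n})$, and put $G_1=\Pi_1(2H\cap2W)$ and $G_2=\Pi_2(H+W)\asymp\Pi_2H$. View $\eta$ as the convolution of a copy of $\nu$ on the vertical axis with a copy of $\mu$ on the horizontal axis. The latter is concentrated on $W$. Lemma \ref{lem:energy}(iii), (i) and Lemma \ref{lem:line} give
\[
\cE(\eta,H)\la\cE(\nu,G_2)\,\cE(\mu,G_1)\le2^{o(n)}|G_2|^{\tau_\nu}|G_1|^{\tau_\mu}.
\]
We have $|H+W|\ge|G_2|$. Since $B(2^{-n})\prec2H\cap2W$, we also have $|2H\cap2W|\ga2^{-n}|G_1|$. Hence $|G_1||G_2|\la|H|$ by Lemma \ref{lem:groups}(ii), and the claim follows.
\end{proof}

\section{Nearby slopes with large \texorpdfstring{$L^q$}{Lq} norms}\label{sec:core}

\subsection{Clusters of slopes}

\begin{dfn}
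Let $n\lesssim L\le n/2$. An \emph{$L$-cluster} is a finite set $\cR$ of slopes $|r|\approx1$ such that $\log\#\cR/\log M\to\infty$ and
\[
2^{-L-o(n)}\le|r-r'|\le2^{-L}\qquad\text{for all distinct }r,r'\in\cR .
\]
\end{dfn}

\begin{lem}\label{lem:cluster}
Fix $c\in(0,1)$. If a set $\cZ$ of slopes $|r|\approx1$ meets at least $2^{cn}$ intervals of $\D_{\lfloor n/2\rfloor}$, then it contains an $L$-cluster for some $L$.
\end{lem}
\begin{proof}
Let $\omega=\lceil\sqrt{n\log M}\,\rceil$, so that $\omega=o(n)$ and $\omega/\log M\to\infty$. Let $N_\ell\la2^\ell$ be the number of intervals of $\D_\ell$ meeting $\cZ$. Increase $\ell$ from $\lceil cn/3\rceil$ in steps of $\omega$ until it exceeds $n/2$. There are at most $n/\omega$ steps, and $N_\ell$ grows by a factor of at least $2^{cn/2}$. So $N_{L+\omega}\ge2^{c\omega/2}N_L$ for some $L\in[cn/3,n/2]$. Some interval of $\D_L$ then contains at least $2^{c\omega/2-1}$ points of $\cZ$ that are $2^{-L-\omega}$-separated.
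\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{prop:core}
Fix $t\ge0$. Let $\cR$ be an $L$-cluster and put $\delta=2^{-L}$. Suppose that for each $r\in\cR$,
\begin{equation}\label{eq:H1}
\phi_L(r)\la\delta^t,\qquad\phi_L(r^D)\la\delta^t\quad\text{for all }D\in\cL_L,
\end{equation}
and that there is an $(r,0,2L)$-group $\Gamma_r$ with
\begin{equation}\label{eq:H2}
\cE(\eta,\Gamma_r)\ga\delta^{2t}.
\end{equation}
Then, after enlarging $M$, there are $r,r'\in\cR$, $D\in\cL_L$, an approximate group $H$ and an $(r,0,L)$-group $\Xi$ such that, with $\Theta=\Gamma_r^{\ge L}+\Gamma_{r'}^{\ge L}$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cE\bigl(D\eta,\,2\Gamma_r^{\ge L}\cap2\Gamma_{r'}^{\ge L}\bigr)\ga\delta^t$;
\item $\Theta\prec H\prec B(\delta)$ and $\cE(D\eta,H)\ga\delta^t\,(|H|/|\Theta|)^{q-1}$;
\item $\cE(\eta,\Xi)\ga\delta^t$ and $\|\Xi\|_L\approx\delta^{-2}|\pi_rH|\la|H|/|\Theta|$.
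\end{enumerate}
\end{prop}

The proof uses the asymmetric Balog--Szemer\'edi--Gowers theorem of Tao and Vu.

\begin{thm}[{\cite[Theorem 2.35]{TV06}}]\label{thm:BSG}
Let $F,F'$ be finite non-empty subsets of an abelian group with $\#F\le N\#F'$, where $N\ge10$. Suppose that $a+b=a'+b'$ has at least $2\beta\,\#F(\#F')^2$ solutions with $a,a'\in F$ and $b,b'\in F'$, where $0<\beta\le1$. For each $\e>0$ there is $C_\e$, depending only on $\e$, such that the following holds with $M_\e=C_\e\beta^{-C_\e}N^\e$. There are a finite symmetric set $H_0\ni0$ with $2H_0$ covered by $M_\e$ translates of $H_0$, a finite set $X$ and a point $u$ such that
\[
\#X\,\#H_0\le M_\e\#F,\qquad\#(F\cap(X+H_0))\ge\frac{\#F}{M_\e},\qquad\#(F'\cap(u+H_0))\ge\frac{\#F'}{M_\e}.
\]
\end{thm}

\subsection{Proof of Proposition \ref{prop:core}}

The hypotheses and conclusions are unaffected if a group is replaced by an $\asymp$-equivalent one. Passing to $2\Gamma_r\cap2T_r(0,2L)$, we may thus assume $\Gamma_r\subset2T_r(0,2L)$. Put $\Theta_r=4\Gamma_r\cap B(4\delta)\asymp\Gamma_r^{\ge L}$.

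Fix $r_0\in\cR$, and let $T_1=T_{r_0}(0,L)$ and $T_2=T_{r_0}(L,2L)$. For every $r\in\cR$ we have $|r-r_0|\le\delta$. Hence $T_r(0,L)\asymp T_1$, $T_r(L,2L)\asymp T_2$, and
\[
2\Gamma_r+B(2\delta)\subset T_1^*:=8T_1+B(2\delta),\qquad2\Theta_r\subset T_2^*:=24T_2 .
\]
The sets $T_i^*\asymp T_i$ do not depend on $r$.

\medskip\noindent\emph{Step 1. Reduction to uniform pieces.}
Use \eqref{eq:decomp} with $a=L$. Cut each $\eta_D$ along the strips $\pi_{r_0}^{-1}(Q)$, $Q\in\D_L$, and each $D\eta$ along the strips $\pi_{r_0}^{-1}(Q)$, $Q\in\D_{2L}$. Each of these measures charges $\la\delta^{-1}$ strips. Discarding the strips of mass less than $\delta^{2t+2}$ removes mass $\la\delta^{2t+1}$ from $\eta$, which does not affect \eqref{eq:H2}. Group the remaining strips by their mass, up to a factor of $2$. What is left of $\eta$ is then a sum of $n^{O(1)}$ convolutions.

By subadditivity and pigeonholing, we may shrink $\cR$ by a factor $n^{O(1)}$ and find $D\in\cL_L$, $\rho_1\le\eta_D$ and $\rho_2\le D\eta$ such that
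\begin{equation}\label{eq:pieces}
\cE(\rho_1*\rho_2,\Gamma_r)\ga\delta^{2t}\qquad\text{for all }r\in\cR .
\end{equation}
Here $\rho_i=c_iP_i$, where $P_i$ is a probability measure carried by $n_i$ strips, each of mass $\sim1/n_i$. In particular,
\begin{equation}\label{eq:flat}
P_i(Y)\la1/n_i\qquad\text{whenever }Y\prec T_i .
\end{equation}
The measure $\rho_i$ is carried by $O(n_i)$ translates of $T_i$. So Lemma \ref{lem:energy}(ii), \eqref{eq:etaD}, \eqref{eq:tube} and \eqref{eq:H1} give $c_i^qn_i^{1-q}\la\delta^t$.

Let $P=P_1*P_2$. In $P(x+2\Gamma_r)=\int P_2(x-y+2\Gamma_r)\,dP_1(y)$, the integrand vanishes unless $y\in x+T_1^*$, and $(x-y+2\Gamma_r)\cap B(\delta)\prec T_2$. Thus $P(x+2\Gamma_r)\la1/(n_1n_2)$ for all $x$. Comparing these bounds with \eqref{eq:pieces} by means of Lemma \ref{lem:energy}(i), we get
\begin{equation}\label{eq:sharp}
c_i^qn_i^{1-q}\approx\delta^t\quad(i=1,2),\qquad\int P(x+2\Gamma_r)^{q-1}dP(x)\ga(n_1n_2)^{1-q}.
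\end{equation}

If $0\le f\la m$ on a probability space, then the conditions $\int f\ga m$ and $\int f^{q-1}\ga m^{q-1}$ are equivalent: both say that $f\ga m$ with probability $\ga1$. Let $x_1,x_1',x_2,x_2'$ be independent, with $x_i,x'_i$ distributed according to $P_i$, and put $z=x_1-x_1'$. This observation and \eqref{eq:sharp} give
\begin{equation}\label{eq:collision}
\PP(z+x_2-x_2'\in2\Gamma_r)\ga\frac1{n_1n_2}\qquad\text{for all }r\in\cR .
\end{equation}
Together with \eqref{eq:flat} and Lemma \ref{lem:energy}(i), they also show that for any approximate group $G\prec T_i$ and Borel set $Y\prec G$,
\begin{equation}\label{eq:capture}
\PP(x_i-x_i'\in Y)\ga\frac1{n_i}\quad\Longrightarrow\quad
\cE(\rho_i,G)\ga\delta^t\ \text{ and }\ \PP(x_i-x_i'\in2G)\ga\frac1{n_i}.
\end{equation}

\medskip\noindent\emph{Step 2. Choice of two slopes.}
Let $Q_i$ be $n_i$ times the law of $x_i-x_i'$, restricted to $T_i^*$. By \eqref{eq:flat}, its total mass is $\la1$. The measure $Q_1$ is finitely supported. For each of its atoms $z\in2\Gamma_r+B(2\delta)$, choose $w_r(z)\in B(2\delta)$ with
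\begin{equation}\label{eq:w}
z-w_r(z)\in2\Gamma_r .
\end{equation}
On the event in \eqref{eq:collision}, the vector $w_r(z)$ is defined and $x_2'\in x_2+w_r(z)+\Theta_r$. By \eqref{eq:flat} and \eqref{eq:collision}, there is a constant $C$ such that, for each $r\in\cR$, the set
\[
\Omega_r=\bigl\{(z,x):\ w_r(z)\text{ is defined and }P_2(x+w_r(z)+\Theta_r)\ge M^{-C}/n_2\bigr\}
\]
has $(Q_1\times P_2)$-measure $\ga1$. Fixing a suitable $z$ and applying \eqref{eq:capture} to a translate of $\Theta_r$, we also get $Q_2(2\Theta_r)\ga1$.

The sets $\Omega_r\times2\Theta_r$ therefore have measure $\ga1$ for $Q_1\times P_2\times Q_2$. This measure does not depend on $r$ and has total mass $\la1$. Since $\#\cR$ exceeds every fixed power of $M$, the Cauchy--Schwarz inequality provides distinct $r,r'\in\cR$ with
\begin{equation}\label{eq:overlap}
(Q_1\times P_2)(\Omega_r\cap\Omega_{r'})\ga1,\qquad Q_2(2\Theta_r\cap2\Theta_{r'})\ga1 .
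\end{equation}
The second bound and \eqref{eq:capture} prove (i). We now enlarge $M$ so that $|r-r'|\approx\delta$.

\medskip\noindent\emph{Step 3. Construction of $H$.}
We replace $\Theta$ by the equivalent group $\Theta_r+\Theta_{r'}+B(\delta^2)$. Note that $\Theta\prec T_2$. Let
\[
U=\{y:P_2(y+\Theta)\ge M^{-C}/n_2\}\subset B(O(\delta)).
\]
On $U+5\Theta$ we have $P_2(y+6\Theta)\ga1/n_2$. Integrating in $y$ gives
\begin{equation}\label{eq:U}
P_2(Y+6\Theta)\ga\frac{|Y|}{n_2|\Theta|}\qquad\text{for every Borel set }Y\subset U+5\Theta .
\end{equation}
In particular $|U+5\Theta|\la n_2|\Theta|$. So the set $F=\delta^2\Z^2\cap(U+4\Theta)$ has $\#F\la n_2|\Theta|\delta^{-4}$.

Let $X_z=\{x:(z,x)\in\Omega_r\cap\Omega_{r'}\}$. By \eqref{eq:overlap}, there is a set $\cG$ with $Q_1(\cG)\ga1$ such that $P_2(X_z)\ga1$ for $z\in\cG$. For such $z$, \eqref{eq:flat} gives
\[
|X_z+\Theta|\ga n_2\int_{X_z+\Theta}P_2(y+\Theta)\,dy\ge n_2|\Theta|P_2(X_z)\ga n_2|\Theta| .
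\]
Both $X_z+w_r(z)$ and $X_z+w_{r'}(z)$ lie in $U$. Put
\[
v(z)=w_{r'}(z)-w_r(z),
\]
and let a bar denote rounding to the nearest point of $\delta^2\Z^2$. If $\theta\in\Theta$ and $y\in X_z+w_r(z)+\Theta$, then both $\bar y$ and $\bar y+\overline{v(z)+\theta}$ belong to $F$. It follows that $\#F\approx n_2|\Theta|\delta^{-4}$ and
\begin{equation}\label{eq:sym}
\#\bigl(F\cap(F-\overline{v(z)+\theta})\bigr)\ga\#F\qquad(z\in\cG,\ \theta\in\Theta).
\end{equation}

Choose $z\in\cG$ according to the normalized restriction of $Q_1$, and independently choose $\theta$ uniformly in $\Theta$. The law of $\overline{v(z)+\theta}$ has $O(\delta^{-2})$ atoms. So there is a set $F'$ of probability $\ga1$ on which it is constant up to a factor of $2$. By \eqref{eq:sym} and the Cauchy--Schwarz inequality, Theorem \ref{thm:BSG} applies to $F,F'$ in the group $\delta^2\Z^2$, with $\beta\ga1$ and $N=2^{O(n)}$. If $\e\to0$ slowly enough, then $M_\e=2^{o(n)}$, and we enlarge $M$ to absorb it. Let $H_0,X,u$ be the resulting objects.

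The set $H_1=H_0+B(\delta^2)$ is an approximate group with $|H_1|\sim\delta^4\#H_0$. Some translate of $H_0$ contains $\ga\#H_0$ points of $F\subset B(O(\delta))$, so $H_1\prec B(\delta)$ by Lemma \ref{lem:groups}(iii). With probability $\ga1$ we have $v(z)+\theta\in u+H_1$. Fixing a suitable $z$ and using Lemma \ref{lem:groups}(iii) again, we get $\Theta\prec H_1$. Define $H=H_1+\Theta\asymp H_1$. Then
\begin{equation}\label{eq:vH}
Q_1\{z\in\cG:v(z)\in u+H\}\ga1 .
\end{equation}

Apply \eqref{eq:U} to $Y=(F\cap(X+H_0))+B(\delta^2)$, which has measure $\ga n_2|\Theta|$. We get $P_2(X+H_1+6\Theta)\ga1$. Also $\#X\la n_2|\Theta|/|H|$. Lemma \ref{lem:energy}(ii) and \eqref{eq:sharp} now give
\[
\cE(\rho_2,H)\ga c_2^q\,\bigl(n_2|\Theta|/|H|\bigr)^{1-q}\approx\delta^t\,(|H|/|\Theta|)^{q-1}.
\]
This proves (ii).

\medskip\noindent\emph{Step 4. Construction of $\Xi$.}
Define
\[
\Xi=\{(x,y):|x+ry|<\delta,\ (r'-r)y\in\pi_rH\}.
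\]
In the coordinates $(x+ry,y)$, this is a product of two approximate groups. Since $B(\delta^2)\prec\pi_rH\prec B(\delta)$ and $|r-r'|\approx\delta$, it is an $(r,0,L)$-group, and $\|\Xi\|_L\approx\delta^{-2}|\pi_rH|$.

Let $z=(z_1,z_2)\in\cG$. By \eqref{eq:w}, $\pi_rw_r(z)=\pi_rz+O(\delta^2)$, and likewise for $r'$. The maps $\pi_r$ and $\pi_{r'}$ differ by $O(\delta^2)$ on $B(2\delta)$. Therefore
\[
\pi_rv(z)=(r'-r)z_2+O(\delta^2).
\]
Since also $z\in T_1^*$, the set in \eqref{eq:vH} is $\prec\Xi$. By \eqref{eq:capture} and \eqref{eq:etaD}, we obtain $\cE(\eta,\Xi)\ga\delta^t$.

Finally, let $T=T_r(L,2L)$. We have $|H+T|\ge\delta|\pi_rH|$ and $\Theta\prec2H\cap2T$. By Lemma \ref{lem:groups}(ii),
\[
\delta\,|\pi_rH|\,|\Theta|\la|H+T|\,|2H\cap2T|\approx\delta^3|H| .
\]
This proves (iii).\qed

\section{The exceptional set: proof of Theorem \ref{thm:content}}\label{sec:content}

\subsection{Attained pairs}

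Fix $\kappa\in(0,1)$. For $t,g\in\R$ and $\e>0$, let $Z_n(t,g,\e)$ be the set of slopes $2^{-\e n}\le|r|\le2^{\e n}$ for which there is an $(r,0,n)$-group $\Gamma$ with
\[
\cE(\eta,\Gamma)\ge2^{-(t+\e)n},\qquad\|\Gamma\|_n\le2^{(g+\e)n}.
\]
In this definition, each of the relations $2\Gamma\prec\Gamma$ and $B(2^{-n})\prec\Gamma\prec T_r(0,n)$ means covering by at most $2^{\e n}$ translates.

\begin{dfn}
The pair $(t,g)$ is \emph{attained} if for every $\e>0$ there are infinitely many $n$ with $\cH^\kappa_\infty(Z_n(t,g,\e))\ge2^{-\e n}$.
\end{dfn}

\begin{prop}\label{prop:attained}
If $(t,g)$ is attained, then $t\ge\tau_*$.
\end{prop}

This implies Theorem \ref{thm:content}. Indeed, $t=(q-1)\alpha<\tau_*$, so $(t,1)$ is not attained. Taking $\Gamma=T_r(0,n)$ and using \eqref{eq:tube}, we see that for each $\e>0$ the set in the theorem lies in $Z_n(t,1,\e)$ when $n$ is large.

\subsection{Proof of Proposition \ref{prop:attained}}

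The attained pairs form a closed subset of $[0,\infty)^2$, and if $(t,g)$ is attained then so is $(t,1)$. We may therefore assume that $t$ is minimal, and that $g$ is minimal for this $t$. Along a sequence of $n$, there are a loss $M$ and sets $\cZ$ of slopes $|r|\approx1$, with $\cH^\kappa_\infty(\cZ)\ge1/M$, such that each $r\in\cZ$ has an extremal $(r,0,n)$-group. Here an $(r,0,b)$-group $\Gamma$ is called \emph{extremal} if
\[
\cE(\eta,\Gamma)\ga2^{-tb}\qquad\text{and}\qquad\|\Gamma\|_b\le2^{gb+o(n)} .
\]

\medskip\noindent\emph{Step 1. Removing atypical slopes.}
For $j\in\N$, neither $(t-1/j,1)$ nor $(t,g-1/j)$ is attained. So there is $\e_j>0$ such that
\[
W_{j,\ell}=Z_\ell(t-1/j,1,\e_j)\cup Z_\ell(t,g-1/j,\e_j)
\]
has content at most $2\cdot2^{-\e_j\ell}$ for all large $\ell$. Consider the slopes $r$ such that $r^D\in W_{j,\ell}$ for some $\ell\in[n/j,n]$, $a\le n$ and $D\in\cL_a$. There are only polynomially many choices of $(\ell,a,D)$. For fixed $j$, these slopes thus have content at most $n^{O(1)}2^{-\e_jn/j}=o(1/M)$. Remove them from $\cZ$ for all $j\le j(n)$, where $j(n)\to\infty$ so slowly that the content of $\cZ$ remains at least $1/(2M)$.

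Now let $r\in\cZ$, $0\le a\le b\le n$ and $D\in\cL_a$. We claim that, uniformly in these choices,
\begin{equation}\label{eq:A}
\phi_{b-a}(r^D)\le2^{-t(b-a)+o(n)},
\end{equation}
and that for every $(r,a,b)$-group $\Gamma$, however $M$ has been enlarged,
\begin{equation}\label{eq:B}
\cE(D\eta,\Gamma)\ga2^{-t(b-a)}\quad\Longrightarrow\quad\|\Gamma\|_b\ge2^{g(b-a)-o(n)} .
\end{equation}
To see this, fix $j$ and put $\ell=b-a$. If $\ell<n/j$, both claims hold trivially with an error $O(n/j)$ in the exponent. If $\ell\ge n/j$, then every loss $2^{o(n)}$ is eventually smaller than $2^{\e_j\ell}$. Both claims then follow, with the same error, by testing $r^D\notin W_{j,\ell}$ on the groups $T_{r^D}(0,\ell)$ and $D^{-1}\Gamma$ respectively. Since $j$ is arbitrary, the claims are proved.

Enlarge $M$ to absorb the error in \eqref{eq:A}. Let $r\in\cZ$, let $\Gamma$ be an extremal $(r,0,b)$-group, and let $a\le b$. By \eqref{eq:tube} and \eqref{eq:A}, the two factors bounding $\cE(\eta,\Gamma)$ in \eqref{eq:split} are $\la2^{-ta}$ and $\la2^{-t(b-a)}$. Both bounds must then be sharp, so \eqref{eq:B} applies to $\Gamma^{\le a}$ and to $\Gamma^{\ge a}$. Their sizes multiply to about $\|\Gamma\|_b$. Hence
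\begin{equation}\label{eq:hereditary}
\Gamma^{\le a}\text{ is extremal},\qquad\|\Gamma^{\ge a}\|_b\le2^{g(b-a)+o(n)} .
\end{equation}

\medskip\noindent\emph{Step 2. Comparing two slopes.}
Because of its content, $\cZ$ meets at least $2^{\kappa n/3}$ intervals of $\D_{\lfloor n/2\rfloor}$. By Lemma \ref{lem:cluster}, it contains an $L$-cluster $\cR$. By \eqref{eq:hereditary}, each $r\in\cR$ has an extremal $(r,0,2L)$-group $\Gamma_r$. Together with \eqref{eq:A}, this verifies the hypotheses of Proposition \ref{prop:core}. Let $r,r',D,H,\Xi,\Theta$ be as in that proposition, and let $\delta=2^{-L}$. Passing to a subsequence, write
\[
\|\Theta\|_{2L}=\delta^{-\gamma+o(1)},\qquad|H|/|\Theta|=\delta^{-h+o(1)},
\]
where $\gamma,h\ge0$ are constants.

By \eqref{eq:hereditary}, $\Gamma_r^{\ge L}$ and $\Gamma_{r'}^{\ge L}$ have size at most $\delta^{-g-o(1)}$. By Proposition \ref{prop:core}(i) and \eqref{eq:B}, the group $2\Gamma_r^{\ge L}\cap2\Gamma_{r'}^{\ge L}$ has size at least $\delta^{-g+o(1)}$. So $\gamma\le g$ by Lemma \ref{lem:groups}(ii). Next, Proposition \ref{prop:core}(iii) and \eqref{eq:B} give $|H|/|\Theta|\ga\|\Xi\|_L\ge\delta^{-g+o(1)}$. We conclude that
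\begin{equation}\label{eq:gh}
\gamma\le g\le h .
\end{equation}

\medskip\noindent\emph{Step 3. Using the product structure.}
Let $H'=D^{-1}H$. Then $B(\delta)\prec H'\prec B(1)$ and $|H'|=\delta^{2-\gamma-h+o(1)}$. Since $\Theta\prec T_r(L,2L)$ and $|r|\approx1$, every horizontal or vertical line meets $\Theta$ in length $\la\delta^2$. As $\Theta\prec H$, it follows that
\[
|\Pi_1H'|,\ |\Pi_2H'|\ge\delta^{1-\gamma+o(1)} .
\]
Suppose $\tau_\mu\ge\tau_\nu$; in the other case use $\Pi_1$ and interchange $\mu$ and $\nu$. Proposition \ref{prop:core}(ii) and Corollary \ref{cor:plane} give
\[
\delta^{t-(q-1)h+o(1)}\le\cE(\eta,H')\le\delta^{\tau_\mu(1-h)+\tau_\nu(1-\gamma)-o(1)} .
\]
By \eqref{eq:gh}, this implies
\[
t\ge(q-1)h+(\tau_\mu+\tau_\nu)(1-h).
\]
If $h\le1$, the right-hand side is at least $\tau_*$. If $h>1$, then $\cE(\eta,H')\le1$ gives $t\ge(q-1)h\ge\tau_*$.\qed

\section{Diophantine systems}\label{sec:dioph}

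\begin{thm}\label{thm:dioph}
If \eqref{eq:dioph} holds, then $\sup_{r\in I}\phi_n(r)\le2^{-\tau_*n+o(n)}$ for every compact set $I\subset\R\setminus\{0\}$.
\end{thm}
\begin{proof}
\emph{Step 1. The worst case exponent.}
Let $\lambda_*$ be the smallest of the $|\lambda_i|,|\lambda'_j|$, and let $I_0=\{r:\lambda_*\le|r|\le1/\lambda_*\}$. Given $r\ne0$ and $a$ with $2^{-a}<\min\{1,|r|\}$, stop the words $\bi$ at $2^{-a}$ and the words $\bj$ at $2^{-a}/|r|$. Then $\pi_r\eta$ is a convex combination of translates of the measures $S_{\lambda_\bi}\pi_{r'}\eta$, where $r'=r\lambda'_\bj/\lambda_\bi\in I_0$. By Lemma \ref{lem:mixture},
\begin{equation}\label{eq:submult}
\phi_{a+b}(r)\le C\phi_a(r)\max_{\bi,\bj}\phi_b(r\lambda'_\bj/\lambda_\bi).
\end{equation}
By Fekete's lemma, there is $t\ge0$ such that $C^{-1}2^{-tn}\le\sup_{I_0}\phi_n\le2^{-tn+o(n)}$ for large $n$. By \eqref{eq:submult}, the upper bound extends to every compact $I\subset\R\setminus\{0\}$. Hence, by \eqref{eq:decomp}, the family $\{\pi_r\eta:r\in I\}$ is $t$-regular. We must show that $t\ge\tau_*$, and we may assume $t<q-1$.

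\medskip\noindent\emph{Step 2. Many slopes are close to the worst case.}
Let $N\to\infty$ through the integers in \eqref{eq:dioph}, and put $n=\lceil4K\log N\rceil$ and $J=\lfloor\sqrt N\rfloor$. Choose $r_0\in I_0$ with $\phi_{Jn}(r_0)\ge(2C)^{-1}2^{-tJn}$. Iterating \eqref{eq:submult} with $a=n$, we obtain $r_0,\dots,r_{J-1}\in I_0$ with
\[
\prod_{k<J}\phi_n(r_k)\ge(2C)^{-J}2^{-tJn}.
\]
Here each ratio $r_{k+1}/r_k$ equals $\lambda'_\bj/\lambda_\bi$ for non-empty words of length $O(n)$. Every factor is at most $2^{-tn+o(n)}$, so at least half of the factors are at least $2^{-tn-o(n)}$. Let $\cZ$ be the set of the corresponding slopes.

For $k<l$, the number $\log|r_k/r_l|$ is one of the linear forms in \eqref{eq:dioph}: its coefficients are not all zero, and are at most $O(Jn)\le N$. Thus $|r_k-r_l|\gtrsim N^{-K}\ge2^{-n/4}$. So $\cZ$ meets at least $J/2\ge2^{cn}$ intervals of $\D_{\lfloor n/2\rfloor}$, for some $c=c(K)>0$.

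\medskip\noindent\emph{Step 3. Comparing two slopes.}
Choose the loss $M$ so that $\phi_n(r)\ga2^{-tn}$ and $\phi_\ell(r^D)\la2^{-t\ell}$ for all $r\in\cZ$, all $\ell,a\le n$ and all $D\in\cL_a$, and so that $\sup_{I_0}\phi_\ell\la2^{-t\ell}$ for $\ell\le n$. By Lemma \ref{lem:cluster}, $\cZ$ contains an $L$-cluster. Put $\delta=2^{-L}$. By \eqref{eq:submult}, $\phi_{2L}(r)\ga\delta^{2t}$ on $\cZ$. Hence Proposition \ref{prop:core} applies with $\Gamma_r=T_r(0,2L)$.

Passing to a subsequence, write $|H|/|\Theta|=\delta^{-h+o(1)}$ with $h\ge0$. The approximate group $G=\pi_{r^D}(D^{-1}H)$ satisfies $B(\delta)\prec G\prec B(1)$. By part (iii) of the proposition, $|G|\sim\delta^{-1}|\pi_rH|\le\delta^{1-h-o(1)}$. Part (ii), Lemma \ref{lem:energy}(i) and Lemma \ref{lem:line} give
\[
\delta^{t-(q-1)h+o(1)}\le\cE(\pi_{r^D}\eta,G)\le\delta^{t(1-h)-o(1)} .
\]
So $(q-1-t)h\le0$, and therefore $h=0$.

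Part (iii) now shows that $\|\Xi\|_L=2^{o(n)}$. Since $B(\delta)\prec\Xi$, Lemma \ref{lem:groups}(iii) gives $\Xi\prec B(\delta)$ after enlarging $M$. Thus
\[
\delta^t\la\cE(\eta,\Xi)\la\cE(\eta,B(\delta))=\delta^{\tau_\mu+\tau_\nu+o(1)},
\]
and $t\ge\tau_\mu+\tau_\nu\ge\tau_*$.
\end{proof}

\section{Convolutions and slices: proof of Theorem \ref{thm:main}}\label{sec:final}

\subsection{The convolution formula}

For each $r\ne0$ we have $\phi_n(r)\gtrsim_r2^{-(q-1)n}$ by H\"older's inequality. Since $\pi_r$ is Lipschitz, we also have $\phi_n(r)\gtrsim_r\|\mu^{(n)}\|_q^q\|\nu^{(n)}\|_q^q$. So \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}-\frac1n\log\phi_n(r)\ge\tau_* .
\end{equation}
The bound in Theorem \ref{thm:content} is summable in $n$, and $\kappa,\alpha,I$ are arbitrary. Hence, for fixed $q$ and fixed weights, \eqref{eq:lower} fails only on a set of Hausdorff dimension zero. Let $E_0(\Phi,\Psi)$ be the union of these sets over all rational $q>1$ and all rational weights. It has dimension zero, and under \eqref{eq:dioph} it is empty by Theorem \ref{thm:dioph}.

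If $0\ne r\notin E_0(\Phi,\Psi)$, then \eqref{eq:lower} holds for all weights and all $q$. Indeed, changing each weight by a factor between $2^{-\e}$ and $2^\e$ changes the weights of words stopped at $2^{-n}$ by a factor $2^{O(\e n)}$. The same is then true of $\phi_n(r)$, $\|\mu^{(n)}\|_q^q$ and $\|\nu^{(n)}\|_q^q$ for large $n$, which handles irrational weights. For irrational $q$, note that $-\log\phi_n(r)/(q-1)$ is non-increasing in $q$, while $\tau_\mu$ and $\tau_\nu$ are concave, hence continuous, in $q\in(1,\infty)$. This proves (a) for $r\notin E_0(\Phi,\Psi)$.

\subsection{The slicing bound}\label{S:slices}

For $m\in\N$, let $\Phi_m$ be the set of distinct maps $f_\bi$ with $\bi$ stopped at $2^{-m}$. It is an iterated function system with attractor $A$. Define $\Psi_m$ likewise, and set
\[
E=E_0(\Phi,\Psi)\cup\bigcup_{m\in\N}E_0(\Phi_m,\Psi_m).
\]
Then $\hdim E=0$. Condition \eqref{eq:dioph} passes from $(\Phi,\Psi)$ to each $(\Phi_m,\Psi_m)$, on dividing $N$ by a constant depending on $m$ and adjusting $c_0$. So $E=\varnothing$ under \eqref{eq:dioph}. It remains to prove (b).

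Define $\e_m\ge0$ by
\[
2^{\e_mm}=\sup_{x\in\R}\#\{f\in\Phi_m:f(A)\cap[x-2^{-m},x+2^{-m}]\ne\varnothing\}.
\]
The \emph{asymptotically weak separation condition} \cite{Fen07} says that $\e_m\to0$. Let $\lambda_f$ denote the contraction ratio of $f$, let $s_m$ solve $\sum_{f\in\Phi_m}|\lambda_f|^{s_m}=1$, and let $\mu_m$ be the self-similar measure of $\Phi_m$ with weights $|\lambda_f|^{s_m}$. Considering a single cylinder that contains $x$, we get
\begin{equation}\label{eq:lowerreg}
\mu_m(x+B(\delta))\gtrsim_m\delta^{s_m}\qquad(x\in A,\ 0<\delta<1).
\end{equation}
Let $\psi(\delta)$ be the supremum of the $\mu_m$-masses of intervals of length $\delta$. For $\delta\le2^{-m}$, self-similarity gives
\[
\psi(\delta)\le2^{\e_mm}\max_{f\in\Phi_m}|\lambda_f|^{s_m}\psi(\delta/|\lambda_f|)\le\max_{f\in\Phi_m}|\lambda_f|^{s_m-\e_m}\psi(\delta/|\lambda_f|).
\]
Iterating, $\psi(\delta)\lesssim_m\delta^{s_m-\e_m}$. Hence $\hdim A\ge s_m-\e_m$, and $D_q(\mu_m)\ge s_m-\e_m$ for all $q$. Define $\e'_m,s'_m,\nu_m$ in the same way for $\Psi$.

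We conclude as in \cite[Lemmas 1.7 and 1.8]{Shm19}. Let $0\ne r\notin E$ and put
\[
\alpha=\min\{s_m+s'_m-\e_m-\e'_m,\,1\}.
\]
By (a) for the pair $(\Phi_m,\Psi_m)$, we have $D_q(\mu_m*S_r\nu_m)\ge\alpha$ for all $q>1$. Letting $q\to\infty$, every interval of length $\delta$ has mass at most $\delta^{\alpha-o(1)}$ for this convolution.

Take a $2\delta$-separated subset of $(A\times A')\cap\pi_r^{-1}(u)$, in the maximum norm. The translates of $B(\delta)$ centered at its points are disjoint, and $\pi_r$ maps them all into one interval of length $O_r(\delta)$. By \eqref{eq:lowerreg}, each has $(\mu_m\times\nu_m)$-mass $\gtrsim_m\delta^{s_m+s'_m}$. So there are at most $\delta^{\alpha-s_m-s'_m-o(1)}$ points, and
\begin{align*}
\ubdim\bigl((A\times A')\cap\pi_r^{-1}(u)\bigr)&\le s_m+s'_m-\alpha\\
&\le\max\{\hdim A+\hdim A'-1,0\}+\e_m+\e'_m .
\end{align*}
Letting $m\to\infty$ proves (b).\qed

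\end{document}
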